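# Homogeneous Lorentz Manifolds without Closed Timelike Curves

Claude

*Autonomous unpublished manuscript*

## Abstract

The simply connected homogeneous Lorentz manifolds which have no closed timelike curves and satisfy the null energy condition are shown, in every dimension, to fall into three classes. They are Kundt, or spatially compact, or belong to a non-unimodular class whose members are neither null complete nor globally hyperbolic. The result applies to all Einstein metrics and gives Lorentz versions of the theorems of Myers and of Alekseevskii and Kimel'fel'd. In particular, a globally hyperbolic Ricci-flat homogeneous space has a parallel null line field, and all of its scalar curvature invariants vanish. The main tool is a null splitting theorem in which only the given null line is assumed to be complete.

## 1. Introduction

The sign of the Einstein constant determines the basic structure of a homogeneous Riemannian Einstein manifold. In the positive case the manifold is compact by Myers' theorem. In the Ricci-flat case it is flat [1], and in the negative case it is diffeomorphic to Euclidean space [3].

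In Lorentz signature the first two statements fail, and most of what is known comes from classifications in low dimensions or for special groups. The four-dimensional homogeneous Einstein spaces are listed in [21, Ch. 12]. Fels and Renner [7] classified the non-reductive homogeneous spaces of dimension four. The only Lorentz Einstein metrics of non-constant curvature in their list are those of Kaigorodov. These metrics are *Kundt*, which means that they are locally foliated by totally geodesic null hypersurfaces. The same is true of every non-reductive homogeneous Lorentz manifold, because its isotropy is non-compact (Lemma 5.1). With compact isotropy the Einstein equations alone impose no such structure, as Petrov's Ricci-flat metric shows. There are even nilpotent groups with Lorentz Einstein metrics of non-zero scalar curvature [5].

Petrov's metric has closed timelike curves. The purpose of this paper is to show that once such curves are excluded there is a structure theory, valid in every dimension and for reductive and non-reductive spaces alike.

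The closest earlier result is Galloway's null splitting theorem [8]. It places each null line of a null complete spacetime satisfying the null energy condition in a totally geodesic null hypersurface. A recent version [23] assumes instead global hyperbolicity, timelike completeness and a Ricci bound. Homogeneous Lorentz manifolds are frequently incomplete, so these theorems do not suffice. We keep Galloway's idea of comparing a past horizon with a future horizon, but we apply it to horizons of a metric with narrower light cones.

The results are stated in section 2. In sections 3 and 4 we prove the splitting theorem. In section 5 we use Killing fields to show that incompleteness of a null line is governed by the modular function of the group. The structure theorem is proved in section 6, and the Einstein metrics are treated in section 7. Standard causality theory is used as in [10].

## 2. The Structure Theorem and Einstein metrics

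A *spacetime* is a connected time-oriented manifold $(M,g)$ of signature $(n-1,1)$, where $n\ge3$. It is *chronological* if it has no closed timelike curves. A *null line* is an inextendible achronal null geodesic. The null energy condition is
$$
\operatorname{Ric}(k,k)\ge 0\quad\text{for all null vectors }k. \tag{2.1}
$$
It holds for every Einstein metric, $\operatorname{Ric}=\lambda g$.

A *homogeneous spacetime* $M=G/H$ will always be simply connected, with $G$ connected and acting effectively by isometries. All of our hypotheses pass to the universal cover. Such a space is Kundt as soon as it contains one germ of a totally geodesic null hypersurface, since the germ can be moved by a transverse Killing field. If the isotropy representation is relatively compact, we define the *modular function*
$$
r(a\cdot o)=-\log\det \operatorname{Ad}(a),\qquad a\in G,\quad o=[H].
$$
The form $dr$ is invariant, and it vanishes if and only if $G$ is unimodular.

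**Theorem 2.1.** *A chronological homogeneous spacetime $M=G/H$ satisfying (2.1) belongs to exactly one of the following classes.*

**K** *$M$ is Kundt.*

**C** *$M$ is not Kundt, and it has an invariant foliation by compact spacelike Cauchy hypersurfaces, on whose leaf space $G$ acts by translations.*

**L** *$M$ is not Kundt, the isotropy representation is relatively compact, and $dr$ is non-zero and spacelike. The space contains null lines, all of them are incomplete, and it is not globally hyperbolic.*

The letter **L** refers to the Lifshitz metrics of section 8. The main step in the proof does not require homogeneity, and applies for example to all coverings of compact spacetimes.

**Theorem 2.2.** *Let $M$ be a spacetime satisfying (2.1) which admits a cocompact group of isometries preserving a timelike vector field. If $\eta$ is a complete null line, then near $\eta$ the set $\partial I^-(\eta)$ is a smooth totally geodesic null hypersurface.*

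The Einstein spaces in class **K** have the following form.

**Theorem 2.3.** *A homogeneous Kundt spacetime with $\operatorname{Ric}=\lambda g$ satisfies one of the following.*

**K1** *It is locally a warped product $N\times_fF$, where $N$ is Riemannian and $F$ is a Lorentz manifold of constant curvature and dimension at least three. If $\lambda\ge0$ then $f$ is constant. In that case $M$ is flat, or is locally the product of de Sitter space and a compact homogeneous Einstein manifold.*

**K2** *It has an invariant foliation by totally geodesic null hypersurfaces. The local space of null generators of a leaf is a locally homogeneous Riemannian manifold $(S,\gamma)$, with an invariant vector field $X$ such that*
$$
\operatorname{Ric}_\gamma=\lambda\gamma+\tfrac12X^\flat\otimes X^\flat-\tfrac12\mathcal L_X\gamma . \tag{2.2}
$$
*If $\lambda\ge0$ then $X$ is a Killing field, and $g$ has the same scalar curvature invariants as*
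$$
g_0=(\lambda-\tfrac12|X|^2)v^2du^2+2\,du\,dv+\gamma_{ij}(dx^i+vX^idu)(dx^j+vX^jdu). \tag{2.3}
$$

Equation (2.2) is the equation of an extremal black hole horizon, and (2.3) is its near-horizon metric [12]. The next theorem contains the analogues of the theorems of Myers and of Alekseevskii and Kimel'fel'd.

**Theorem 2.4.** *Let $M=G/H$ be a chronological homogeneous spacetime with $\operatorname{Ric}=\lambda g$. Suppose that $M$ is globally hyperbolic, or that $M$ is null complete, or that $G$ is unimodular.*

i] *If $\lambda\le0$, then $M$ is Kundt.*

ii] *If $\lambda>0$, then either $M$ is locally the product of de Sitter space and a compact Einstein manifold, or a compact group of isometries has an orbit of codimension at most two.*

iii] *If $M$ is globally hyperbolic, then $\lambda\ge0$. If moreover $\lambda=0$, then $M$ has a parallel null line field, and every scalar polynomial invariant of the curvature and its covariant derivatives vanishes.*

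For two large classes of groups, chronology is the only assumption needed.

**Theorem 2.5.** *Let $M=G/H$ be a chronological homogeneous spacetime with $\operatorname{Ric}=\lambda g$.*

i] *Let $G$ be solvable. If $\lambda>0$, then $M$ has constant curvature. If $\lambda=0$, then $M$ has a parallel null line field and vanishing scalar curvature invariants.*

ii] *If $\mathfrak g=[\mathfrak g,\mathfrak g]$ and $\mathfrak{sl}(2,\mathbb R)$ is not a quotient of $\mathfrak g$, then $M$ is locally the product of a Lorentz manifold of constant curvature and a homogeneous Riemannian Einstein manifold.*

## 3. Deformations of Geodesics and Horizons

In sections 3 and 4, $M$ satisfies the hypotheses of Theorem 2.2. Let $T$ be the invariant future unit timelike field and $\phi$ its flow. The Riemannian metric $g_R=g+2T^\flat\otimes T^\flat$ is complete. The letters $c,C$ denote positive constants which may change from line to line. They are uniform on $M$ by cocompactness.

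For $0\le\epsilon\le\frac12$ let $g_\epsilon=g+\epsilon T^\flat\otimes T^\flat$. Its light cones lie inside those of $g$. For an affinely parametrized future causal $g_\epsilon$-geodesic $\sigma(s)$, put
$$
E=-g_\epsilon(\sigma',T),\qquad m^2=-g_\epsilon(\sigma',\sigma'),\qquad w=-g(\sigma',\sigma').
$$
The energy $E$ is comparable to the $g_R$-norm of $\sigma'$, and we call $\int E\,ds$ the *size* of $\sigma$. An inextendible geodesic has infinite size. We have
$$
|(1/E)'|\le C,\qquad m^2+\epsilon E^2\le w\le CE^2,\qquad \operatorname{Ric}_{g_\epsilon}(\sigma',\sigma')\ge-Cw. \tag{3.1}
$$
The last inequality follows from (2.1), because $\sigma'/E$ is within $Cw/E^2$ of the null cone of $g$, and the two Ricci tensors differ by $O(\epsilon)$.

The deformation in the next lemma goes back to [10, Lemma 8.5.5] and [16]. The causal relations in its statement are those of $g$.

**Lemma 3.1.** *There is $c_1>0$ such that the following hold for all geodesics $\sigma:[0,\ell]\to M$ as above.*

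i] *If $E(0)=1$, $W=\int_0^\ell w\,ds$ and $b=c_1\min\{W,(1+\ell)^{-1}\}$, then $\phi_b\sigma(0)\in J^-(\sigma(\ell))$.*

ii] *If $\epsilon=m=0$, $E(0)=1$ and $0<b\le c_1$, then a future timelike curve of length at least $\sqrt b\log(1+\ell)$ starts at $\phi_{-b}\sigma(0)$ and stays in $I^-(\sigma)$.*

iii] *For each $L$ there is $b>0$ with the following property. If $\epsilon=m=0$, $E(\ell)=1$ and $\ell\le L$, then $\phi_{-\delta}\sigma(0)\in J^-(\phi_{-b}\sigma(\ell))$, where $\delta=b(1+L)/E(0)$.*

*Proof.* Let $y(s)$ be a function for which $|y|/E$ and $|y'|/E^2$ are small. Put $x=y/E$ and $\alpha(s)=\phi_{x(s)}\sigma(s)$. Then $\alpha'=d\phi_x(\sigma'+x'T)$ and $|x'|\le |y'|/E+C|y|$. Since $(\mathcal L_Tg_\epsilon)(\sigma',\sigma')=-2E'$, Taylor expansion of $\phi_x^*g_\epsilon$ gives
$$
g_\epsilon(\alpha',\alpha')=-m^2-2y'+O(y^2+y'^2/E^2).
$$
Also $g(\alpha',T)=g(\sigma',T)+O(|y|+|y'|/E)$, which is negative. Hence
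$$
g(\alpha',\alpha')\le-\tfrac12w-2y'+C(y^2+y'^2/E^2). \tag{3.2}
$$
In i] and ii] we have $1/E\le C(1+s)$ by (3.1), and in iii] we have $1/E\le C(1+L)$. These bounds give the required smallness of $|y|/E$ and $|y'|/E^2$ for the choices below.

For i] we may assume $W>0$, and we take
$$
y=b-\frac{2b}{W}\int_0^sw+\frac{bs}{1+\ell}.
$$
Then $y(0)=b$, $y(\ell)\le0$ and $|y|\le2b$. The right side of (3.2) is at most $(Cc_1-\frac12)w-2b/(1+\ell)+Cb^2$, which is negative for small $c_1$.

For ii] take $y=-b/(1+s)$. The right side of (3.2) is then at most $-b/(1+s)^2$. For iii] take $y=-b(1+\ell-s)$. The right side is at most $-2b+C(1+L)^2b^2$, which is negative for small $b$. ∎

We also need the null expansion in divergence form. In any spacetime, choose Gaussian coordinates in which the metric is $-(dx^0)^2+\gamma_{ij}(x^0,x)dx^idx^j$. For a Lipschitz graph $x^0=f(x)$ define the distribution
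$$
\Theta(f)=\partial_i\big(a^{ij}(f(x),x)\,\partial_jf\big),\qquad a^{ij}=\sqrt{\det\gamma}\;\gamma^{ij}.
$$
Suppose the graph is smooth and null. Let $U=f-x^0$, and let $k=\nabla U=\partial_0+\nabla f$ be its generator. The expansion is
$$
\theta=\Box U+2\operatorname{Hess}U(k,\partial_0)=\Box U+(\partial_0\gamma^{ij})\,\partial_if\,\partial_jf,
$$
and so $\Theta(f)=\sqrt{\det\gamma}\;\theta$. The following lemma uses the semiconvexity of horizons as in [4].

**Lemma 3.2.** *Let $Q=J^-(Q)$ be a closed subset of a spacetime, whose boundary is the graph of $f$ in a relatively compact Gaussian chart. Suppose that from each point $q=(f(x),x)$ there starts a future null geodesic $\sigma$ in $Q$, with $c\le dx^0(\sigma'(0))\le C$, which is defined beyond some $\ell=\ell(q)\ge1$ and satisfies*
$$
\frac1\ell+\int_0^\ell\max\{0,-\operatorname{Ric}(\sigma',\sigma')\}\,ds\le\psi(x),
$$
*where $\psi$ is continuous. Then $f$ is semiconvex, $|\nabla f|=1$ almost everywhere, and $\Theta(f)\ge-C\psi$. The constants are locally uniform in the metric.*

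*Proof.* The geodesic $\sigma$ is achronal, since otherwise $q$ would be interior to $Q$. For $0<s\le\ell$ the past light cone of $\sigma(s)$ therefore has a smooth sheet through $q$, and this sheet lies in $Q$. For a fixed small $s$ these sheets are lower supports with uniformly bounded Hessians. Thus $f$ is semiconvex.

For the cone of $\sigma(\ell)$ the Raychaudhuri inequality reads $\theta'\le-\theta^2/p-\operatorname{Ric}(\sigma',\sigma')$, where $p+2$ is the dimension. Multiplying by $(1-s/\ell)^2$ and integrating gives
$$
\theta(q)\ge-\frac p\ell+\int_0^\ell(1-s/\ell)^2\operatorname{Ric}(\sigma',\sigma')\,ds\ge-C\psi(x).
$$
At almost every point $f$ is twice differentiable. There it has the same gradient as this support, and a Hessian at least as large. This gives $|\nabla f|=1$ and the required bound on the absolutely continuous part of $\Theta(f)$. The singular part is non-negative by semiconvexity. ∎

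**Lemma 3.3.** *Assume (2.1). If $f$ is Lipschitz, $|\nabla f|=1$ almost everywhere and $\Theta(f)=0$, then the graph of $f$ is a smooth totally geodesic null hypersurface.*

*Proof.* The equation is uniformly elliptic with Lipschitz coefficients, so $f$ is smooth by the usual bootstrap [9]. Then $\theta=0$, and the Raychaudhuri equation shows that the null second fundamental form vanishes. ∎

## 4. Complete Null Lines

**Proposition 4.1.** *Let $\eta_j:[-\ell_j,\ell_j]\to M$ be null geodesics with $\eta_j(0)=o$, $E(0)=1$ and $\ell_j\to\infty$. Suppose $\eta_j\subset\partial P_j$, where $P_j=I^-(P_j)$. Then a subsequence of $\partial P_j$ converges near $o$ to a smooth totally geodesic null hypersurface.*

*Proof.* Choose $b_j\to0$ with $\sqrt{b_j}\log(1+\ell_j)\ge2$. Lemma 3.1 ii] and its time dual give two timelike curves of length at least $2$. One runs to the future from $\phi_{-b_j}o$ in $P_j$, and the other runs to the past from $\phi_{b_j}o$ in $M\setminus P_j$. Choose $\epsilon_j>0$, tending to zero, such that both curves are $g_{\epsilon_j}$-timelike with $g_{\epsilon_j}$-length greater than $1$. We drop the index $j$ for the moment. All constants will be independent of it.

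Consider the spacetime
$$
\hat M=M\times(-1,1),\qquad \hat g=g_\epsilon+dz^2 .
$$
Let $Q^-$ be the set of initial points of future inextendible causal curves of $\hat M$ which lie in $\overline P\times(-1,1)$. It contains its causal past, and it is closed by the limit curve lemma. Define $Q^+$ dually, using $M\setminus P$.

Lift the two timelike curves to $\hat M$ by letting $z$ be $g_\epsilon$-proper time. The lifts are null and leave $\hat M$ at $z=1$. Hence $(\phi_{-b}o,0)\in Q^-$ and $(\phi_bo,0)\in Q^+$.

Take Gaussian coordinates for $g_\epsilon$, based on a fixed hypersurface orthogonal to $T$ at $o$, and add the coordinate $z$. Over a small fixed ball, on which $|z|\le\frac12$, the sets $\partial Q^-$, $\partial P\times(-1,1)$ and $\partial Q^+$ are uniformly Lipschitz graphs
$$
f^-\le f\le f^+,\qquad f^+(0)-f^-(0)\le Cb. \tag{4.1}
$$
We claim that
$$
\Theta(f^-)\ge-C(f-f^-),\qquad \Theta(f^+)\le C(f^+-f). \tag{4.2}
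$$

Let $(q,z_0)$ be a point on the graph of $f^-$. The curve in the definition of $Q^-$ lies in $Q^-$ and starts on its boundary, so it is an achronal null geodesic. Write it as $(\sigma(s),z_0+ms)$ for $0\le s<\ell_*$, where $\sigma$ is a causal $g_\epsilon$-geodesic in $\overline P$ with $E(0)=1$. Put $W(\ell)=\int_0^\ell w\,ds$. Then
$$
W(\ell_*)\ge\frac1{4\ell_*}\qquad\text{if }\ell_*<\infty. \tag{4.3}
$$
Indeed, if $|z|\to1$ then $|m|\ell_*\ge\frac12$, and $w\ge m^2$. Otherwise $\sigma$ has infinite size, and then $W(\ell_*)\ge\epsilon\int E^2ds=\infty$.

Let $d$ be the largest number with $\phi_dq\in\overline P$. Since $T$ is uniformly transverse to achronal graphs, $d\le C(f-f^-)$ at the point considered. Lemma 3.1 i] gives
$$
d\ge c_1\min\{W(\ell),(1+\ell)^{-1}\}\qquad\text{for all }\ell<\ell_*. \tag{4.4}
$$
In particular $d>0$. Now define $\ell$ by $1+\ell=c_1/(8d)$. If the ball is small and $j$ is large, then $\ell\ge1$.

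If $\ell_*\le\ell$, then (4.3) and (4.4) would give $d\ge c_1/(4(1+\ell))=2d$. Therefore $\ell_*>\ell$, and (4.4) forces $W(\ell)\le d/c_1$. By (3.1), Lemma 3.2 applies in $\hat M$ with $\psi=C(f-f^-)$. This proves the first inequality in (4.2), and the second is its time dual.

By (4.2), the function $h=f^+-f^-\ge0$ is a weak solution of
$$
\partial_i\big(a^{ik}(f^+,x)\,\partial_kh+\beta^ih\big)\le Ch,
$$
where the $\beta^i$ are uniformly bounded. The weak Harnack inequality [9, Theorem 8.18] bounds the $L^1$ norm of $h$ on a smaller ball by $Ch(0)$. By (4.1) and the Lipschitz bound, $h\to0$ uniformly there as $j\to\infty$.

Along a subsequence, $f_j^-$, $f_j$ and $f^+_j$ thus have a common limit $f_\infty$. It is independent of $z$, because each $f_j$ is. The gradients converge weakly and the coefficients converge uniformly, so (4.2) gives $\Theta(f_\infty)=0$. The $f_j^-$ are uniformly semiconvex, so their gradients converge almost everywhere, and $|\nabla f_\infty|=1$. Lemma 3.3, applied in $M$, finishes the proof. ∎

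*Proof of Theorem 2.2.* Apply Proposition 4.1 at any point of $\eta$, with $P_j=I^-(\eta)$ for all $j$. ∎

## 5. The Modular Function

From now on $M=G/H$ is a homogeneous spacetime. The following lemma is well known [6], [22].

**Lemma 5.1.** *If the isotropy subgroup of the isometry group is non-compact, then $M$ is Kundt.*

*Proof.* The graphs of a divergent sequence of isometries fixing $o$ are totally geodesic and totally isotropic in $(M\times M,g\oplus-g)$. A subsequence of their tangent planes converges to a plane which is not a graph. Its exponential image is again totally geodesic and totally isotropic. The tangent planes of this submanifold are parallel, so each of them meets each factor in a null line. Its projection to $M$ is a totally geodesic null hypersurface. ∎

For the rest of sections 5 and 6 we assume that **$M$ satisfies (2.1) and is not Kundt**. The isotropy is then compact, so there is an invariant unit timelike field $T$, and $r$ is defined. Any invariant vector field $V$ satisfies the standard identities
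$$
\operatorname{div}V=dr(V),\qquad \operatorname{Ric}(V,V)=\operatorname{div}(\nabla_VV)-\operatorname{tr}(\nabla V\circ\nabla V). \tag{5.1}
$$
The second uses only that $\operatorname{div}V$ is constant.

An achronal null segment $\eta:[s_0,s_1]\to M$ lies in $\partial I^-(\eta)$, and any of its points can be moved to $o$. By Proposition 4.1 there is therefore a constant $\ell_0$ such that every such segment satisfies
$$
E(s)\min\{s-s_0,\,s_1-s\}\le\ell_0. \tag{5.2}
$$
The *halves* of $\eta$ are the two parts into which its affine midpoint divides it.

**Proposition 5.2.** *Let $p$ and $q$ lie on the same half of an achronal null segment, with $q$ farther from the midpoint. If $t$ is the size of the part between them, then*
$$
E(q)\ge c\,e^{ct}E(p),\qquad r(q)-r(p)\le C-ct .
$$

*Proof.* By time duality we consider the future half. Both $\log E$ and $r$ change by a bounded amount over a part of size one. We may therefore assume that the half extends by size one beyond both $p$ and $q$.

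Normalize so that $p=\eta(0)=o$, $E(0)=1$ and $q=\eta(s_*)$, and put $u=s_1-s$. By (3.1) and (5.2),
$$
c\le Eu\le\ell_0\quad\text{on }[0,s_*].
$$
Hence $(\log u)'\le-E/\ell_0$, and $u(s_*)\le\ell_0e^{-t/\ell_0}$. This proves the first inequality. The second takes three steps.

*Step 1: a dominating Jacobi matrix.* We work in a parallel orthonormal frame of $\eta'^\perp/\eta'$. Let $Y_\beta$ be the Jacobi matrix with $Y_\beta(0)=I$ and $Y_\beta'(0)=\beta I$. The future light cone of a point on $\eta$ a fixed small distance before $p$ has shape operator at most $\beta_0I$ at $p$, with $\beta_0$ uniform. This cone has no focal point on $[0,s_1)$. By Riccati comparison, $Y_\beta$ is invertible there for $\beta\ge\beta_0$.

Let $Y=Y_{\beta_0+1}$ and $\Lambda(s)=\int_0^s(Y^{\mathsf T}Y)^{-1}$. The Jacobi matrix with initial data $(0,I)$ is $Y\Lambda$, so $Y_{\beta_0}=Y(I-\Lambda)$. Since this is invertible, $0\le\Lambda<I$. Consequently every Jacobi field $Z$ with bounded initial data satisfies
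$$
|Y^{-1}Z|\le C\quad\text{on }[0,s_1). \tag{5.3}
$$

*Step 2: the energy condition.* Put $\Delta=\det Y$, $B=Y'Y^{-1}$ and $\theta=\operatorname{tr}B$. The matrix $B$ is symmetric, and $\theta'\le-|B|^2$ by (2.1). Thus $\Delta^{1/(n-2)}$ is positive and concave on $[0,s_1)$, where $s_1\le\ell_0$. It follows that $u\theta\ge2-n$, that $\Delta\le C$, and that $\Delta(s_*)\le C\Delta(s)$ for $s\le s_*$. Moreover
$$
\big(\log(\Delta|Y|)+u\theta\big)'\le|B|-u|B|^2\le\frac1{4u}.
$$
Integration gives $\Delta|Y|\le Cu^{-1/4}$, and therefore
$$
\Delta(s_*)\,|Y(s)|\le C\,u(s_*)^{-1/4},\qquad 0\le s\le s_*. \tag{5.4}
$$

*Step 3: Killing fields.* Fix an $\operatorname{Ad}(H)$-invariant inner product on $\mathfrak g$, and write $q=a\cdot o$. Up to a constant, the Jacobian of the evaluation map $\mathfrak g\to T_qM$ is $\det\operatorname{Ad}(a)^{-1}$ times the Jacobian of $\operatorname{Ad}(a)|_{\mathfrak h}$. The second factor is bounded below, because the Killing form is $\operatorname{Ad}$-invariant and is negative definite on $\mathfrak h$. The Jacobian of evaluation is thus at least $ce^{r(q)}$.

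For a Killing field $\xi$, the number $g(\xi,\eta')$ is constant along $\eta$. Choose an orthonormal basis of $\mathfrak g$ in which all members except $\xi_1$ are orthogonal to $\eta'$. By the Cauchy–Binet formula, some $n$ members $\xi_1,\dots,\xi_n$ span volume at least $ce^{r(q)}$ at $q$. These necessarily include $\xi_1$.

For $i\ge2$ write $\xi_i=\tau_i\eta'/E+Z_i$, with $Z_i$ orthogonal to $T$ and $\eta'$. Then $\tau_i=-g(\xi_i,T)$, and $Z_i$ represents a Jacobi field to which (5.3) applies. Since $\mathcal L_{\xi_i}T^\flat=0$,
$$
|\tau_i'|=|dT^\flat(Z_i,\eta')|\le CE\,|Y| .
$$
The volume spanned at $q$ is $|g(\xi_1,\eta')|/E$ times the absolute value of the determinant with columns $(\tau_i,Z_i)$. By (5.3) this is at most $C\Delta\max|\tau_i|/E$. Using (5.4) we obtain
$$
e^{r(q)}E(q)\le C\Delta(s_*)\Big(1+\int_0^{s_*}|Y|\,E\,ds\Big)\le C(1+t)\,u(s_*)^{-1/4}.
$$
Since $E(q)\ge c/u(s_*)$, this gives $e^{r(q)}\le C(1+t)e^{-3t/(4\ell_0)}$. ∎

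**Corollary 5.3.** *There is $b>0$ with the following property. Suppose a future directed achronal null segment runs from $x$ to $z$, and the maximum of $r$ on it is attained at $z$. Then*
$$
\phi_{-\delta}x\in J^-(\phi_{-b}z),\qquad \delta=Ce^{-c(r(z)-r(x))}.
$$

*Proof.* By Proposition 5.2 the future half has bounded size. If we normalize so that $E(z)=1$, its affine length is bounded, and so is that of the whole segment. The past half has size at least $c(r(z)-r(x))-C$, so $E(x)\ge ce^{c(r(z)-r(x))}$. Now apply Lemma 3.1 iii]. ∎

## 6. Proof of the Structure Theorem

We first make two observations about a non-zero closed invariant one-form. It cannot be null. Its dual field would be geodesic, and (5.1) and (2.1) would make its level sets totally geodesic. If it is timelike, its primitive changes at a definite rate with respect to $g_R$-length along causal curves. Its level sets are then Cauchy hypersurfaces.

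*Proof of Theorem 2.1.* The three classes are mutually exclusive. Let $M$ be chronological and not Kundt.

**Case 1:** The sizes of achronal null segments are bounded.

By chronology, $o\in\partial I^+(o)$. No generator of $\partial I^+(o)$ is past inextendible, so all of them reach $o$, and $\partial I^+(o)$ is compact. This set is achronal and has no edge. Its Cauchy horizon would be generated by achronal null geodesics inextendible in one direction, and so is empty. Thus $\partial I^+(o)$ is a compact Cauchy hypersurface, and $M$ has two ends.

Let $G'$ be the identity component of the isometry group, and let $K$ be a maximal compact subgroup containing the isotropy. Then $M$ fibres with compact fibres over $G'/K\cong\mathbb R^d$, so $d=1$. The group $G'$ preserves a Riemannian metric on this line, and hence acts by translations.

The fibres are therefore the level sets of a closed invariant one-form. They are not null, by the first observation. They are not timelike, since a compact spacetime has closed timelike curves. So $M$ is in class **C**.

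**Case 2:** The sizes are unbounded.

Translating longer and longer segments and taking a limit gives a null line. Every null line is incomplete by (5.2). Proposition 5.2 shows that $dr\ne0$, and we know that $dr$ is not null. To place $M$ in class **L** we exclude two possibilities.

**Subcase 2.1:** Suppose $dr$ is timelike.

Choose $T$ proportional to $\nabla r$, with the time orientation for which $r$ increases. The set $\Sigma=\{r=0\}$ is a Cauchy hypersurface. Choose $\xi\in\mathfrak g$ with $\xi(o)=T(o)$, so that $\alpha(\tau)=\exp(\tau\xi)o=\phi_\tau o$. Put $P=I^-(\alpha)$ and $\Sigma_\tau=\Sigma\cap J^-(\alpha(\tau))$ for $\tau\ge0$.

A point $x\in\Sigma_{\tau+b}\setminus\Sigma_\tau$ is joined by an achronal null segment to $\alpha(\tau')$, for some $\tau'\in(\tau,\tau+b]$. By Corollary 5.3, a causal curve runs from $\phi_{-\delta}x$ to $\alpha(\tau)$, where $\delta\le Ce^{-c\tau}$. It crosses $\Sigma$ within $g_R$-distance $C\delta$ of $x$. Thus $\Sigma_{\tau+b}$ lies in the $Ce^{-c\tau}$-neighbourhood of $\Sigma_\tau$, and $P\cap\Sigma$ is bounded.

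It follows that $\overline P$ is compact modulo $\Gamma=\exp(\mathbb Z\xi)$, which acts freely and properly because it shifts $r$. We have $P\neq M$, since $\operatorname{div}\nabla r$ is a non-zero constant and so $M/\Gamma$ cannot be compact. Hence $\partial P/\Gamma$ is a non-empty compact Lipschitz hypersurface without boundary.

The generators of $\partial P$ are future inextendible. They are future complete, since along an incomplete one Proposition 5.2 would give $r\to-\infty$. By Lemma 3.2, $\Theta(f)\ge0$ in every chart.

We finish as in the smoothness theorem for compact horizons [13], [17]. For a Lipschitz function $\chi$ supported in a chart,
$$
\langle\Theta(f),\chi\rangle=-\int_{\partial P}d\chi(k)\;\iota_{\partial_0}\mathrm{vol}.
$$
The right side does not depend on the chart, because $g(k,\partial_0)=-1$. Its sum over a partition of unity of $\partial P/\Gamma$ is zero. Each term is non-negative, so $\Theta(f)=0$. By Lemma 3.3, $M$ is Kundt, a contradiction.

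**Subcase 2.2:** Suppose $dr$ is spacelike and $M$ is globally hyperbolic.

Choose $T$ with $dr(T)=0$. Let $\rho(\tau)\ge0$ be the maximum of $r$ on the compact set
$$
D_\tau=J^+(\phi_{-\tau}o)\cap J^-(\phi_\tau o),
$$
and let it be attained at $z$. The function $r$ increases in some future timelike direction and in some past timelike direction. So $z$ lies in neither $I^-(\phi_\tau o)$ nor $I^+(\phi_{-\tau}o)$. It is therefore joined to both vertices by achronal null segments in $D_\tau$.

By Corollary 5.3 and its time dual, $D_{\tau+\delta}$ contains $J^+(\phi_{-b}z)\cap J^-(\phi_bz)$, where $\delta=Ce^{-c\rho(\tau)}$. The latter set contains a ball of fixed radius about $z$, so
$$
\rho\big(\tau+Ce^{-c\rho(\tau)}\big)\ge\rho(\tau)+c .
$$
Iteration gives a bounded sequence $\tau_j$ with $\rho(\tau_j)\to\infty$. This contradicts the compactness of the sets $D_\tau$, and proves Theorem 2.1. ∎

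## 7. The Einstein Spaces

Let $M=G/H$ be Einstein, with arbitrary isotropy. Let $\mathcal K$ be the set of null directions $[k]$ at $o$ for which $k^\perp$ is tangent to a totally geodesic hypersurface.

**Lemma 7.1.** *If $[k]\in\mathcal K$, then the curvature tensor $R$ has no components of positive boost weight with respect to $k$. If $[k]$ and $[l]$ are distinct elements of $\mathcal K$, then $R$ is invariant under the boost $k\wedge l$.*

*Proof.* Since the hypersurface is totally geodesic, $R(Y_1,Y_2,Y_3,k)=0$ for $Y_i\in k^\perp$. The remaining components of positive weight are $R(k,l,k,Y)$ with $Y\in k^\perp$, and these vanish because $\operatorname{Ric}(k,Y)=0$. Applying this to both $k$ and $l$ leaves only weight zero. ∎

*Proof of Theorem 2.3.* The metric is analytic. By Cartan's criterion, $[k]\in\mathcal K$ if and only if every tensor $\nabla^jR$ takes arguments in $k^\perp$ to values in $k^\perp$. Thus $\mathcal K$ is a non-empty real algebraic set. It has finitely many components, and the connected group $H$ preserves each of them. Fix a component $\mathcal K_0$, and extend it over $M$ by $G$. Along the hypersurface belonging to $[k]\in\mathcal K_0$, the null direction remains in $\mathcal K_0$ by continuity.

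**Case 1:** $\mathcal K_0$ is infinite. Here we follow an idea of Zeghib [22].

The span of $\mathcal K_0$ is an invariant Lorentz distribution $D$ of rank $m\ge3$. Each of the hypersurfaces is everywhere tangent to $D^\perp$. Intersecting $m$ independent ones shows that $D^\perp$ is integrable with totally geodesic leaves.

For a section $Z$ of $D^\perp$, let $A_Z=\operatorname{pr}_D\circ\nabla Z|_D$. This map preserves $k^\perp\cap D$ for each $[k]\in\mathcal K_0$, so each such $k$ is an eigenvector of its adjoint. The eigenvalue is constant on the connected set $\mathcal K_0$. Hence $A_Z=\mu(Z)I$ for an invariant one-form $\mu$ vanishing on $D$, and $D$ is integrable with umbilic leaves.

The metric is therefore locally a twisted product $g_N+f^2g_F$ [19]. For coordinate fields $Y$ on $F$ and $Z$ on $N$ we have $0=\operatorname{Ric}(Y,Z)=(1-m)YZ\log f$. So $f$ can be taken to be a function on $N$, and $\mu=d\log f$. The boosts in Lemma 7.1 span $\mathfrak{so}(D)$, so $F$ has constant curvature.

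For $V=\mu^\sharp$, the self-adjoint map $\nabla V$ preserves $D^\perp$ and equals $|V|^2I$ on $D$. The second identity in (5.1) gives $\lambda|V|^2\le-m|V|^4$. If $\lambda\ge0$, then $f$ is constant. The leaves of $D^\perp$ are then homogeneous Riemannian Einstein manifolds, and so are flat [1] or compact. This is **K1**.

**Case 2:** $\mathcal K_0$ is a point.

The hypersurfaces form an invariant foliation. In adapted coordinates
$$
g=2\,du\,(dv+\Phi\,du+W_i\,dx^i)+\gamma_{ij}(u,x)\,dx^idx^j,\qquad k=\nabla u=\partial_v .
$$
The equations $\operatorname{Ric}(k,\cdot)=\lambda\,du$ imply that $W_i$ is affine in $v$ and $\Phi$ is quadratic in $v$ [18]. Put $X_i=\partial_vW_i$. Then
$$
\nabla_Yk=\tfrac12X^\flat(Y)\,k\qquad\text{for }Y\in k^\perp. \tag{7.1}
$$
This equation is unchanged when $u$ is reparametrized. The stabilizer of the leaf $u=0$ therefore preserves $(\gamma,X)$, and it is transitive on the leaf.

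The metric extends polynomially to all $v$, with the same constant curvature invariants. Pull it back by $(u,v)\mapsto(\epsilon u,v/\epsilon)$ and let $\epsilon\to0$. The limit is an Einstein metric
$$
g_0=\Psi(x)v^2du^2+2\,du\,dv+2vX_i\,du\,dx^i+\gamma ,
$$
again with the same invariants. By [12, §2], its Einstein equations are (2.2) and $\Psi=\lambda+\frac12|X|^2-\frac12\operatorname{div}X$.

Let $\lambda\ge0$. The identities (5.1) also hold on $S$, with the modular form of its transitive algebra of Killing fields. Let $V$ be the field dual to this form. It is geodesic and $\gamma(X,V)$ is constant, so $(\mathcal L_X\gamma)(V,V)=0$. Then (2.2) gives $-|\nabla V|^2=\operatorname{Ric}_\gamma(V,V)\ge0$. Hence $|V|^2=\operatorname{div}V=0$, and all invariant fields on $S$ are divergence free.

We conclude as in the compact case [2]. For $A=\frac12\mathcal L_X\gamma$, the contracted Bianchi identity gives $\operatorname{div}A=\frac12\nabla_XX$. Since $|X|$ is constant, $0=\operatorname{div}(AX)=|A|^2$. Thus $X$ is Killing and $g_0$ is the metric (2.3). This is **K2**. ∎

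**Lemma 7.2.** *In case **K2**, if $\lambda=0$ and $X=0$, then the line field $[k]$ is parallel and all scalar curvature invariants vanish.*

*Proof.* The symmetric tensor $\nabla du$ vanishes on $k^\perp$ by (7.1), so it is a multiple of $du\otimes du$. The space $S$ is locally homogeneous and Ricci-flat, hence flat [1], [20]. So $g_0$ is flat. ∎

*Proof of Theorem 2.4.* Each of the three hypotheses excludes class **L**. In class **C**, let $\nu$ be the unit normal of the foliation. It is geodesic, so (5.1) gives $\lambda=|\nabla\nu|^2$. If $\lambda=0$, the leaves would be compact, simply connected, homogeneous and Ricci-flat, which contradicts [1]. So $\lambda>0$ in class **C**. This proves i].

For ii], a compact group is transitive on the leaves in class **C**, and case **K1** is covered by Theorem 2.3. In case **K2** we have $\operatorname{Ric}_\gamma\ge\lambda\gamma$. Let $\mathfrak l\subset\mathfrak g$ be the stabilizer of a leaf, and let $\mathfrak k$ be its image among the Killing fields of $S$. Let $K$ be the simply connected group of $\mathfrak k$, and $K_0$ the connected subgroup of the isotropy algebra, which need not be closed.

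For a suitable left-invariant metric, the cosets of $K_0$ form a Riemannian foliation of $K$ with transverse geometry $S$. A Riemannian foliation with a complete bundle-like metric and uniformly positive transverse Ricci curvature has compact leaf space [11]. Hence $\operatorname{Ad}(K)$ is bounded, and $[\mathfrak k,\mathfrak k]$ is compact semisimple.

This algebra is transitive on $S$. Otherwise $S$ would carry a non-zero closed invariant one-form, which by (5.1) contradicts $\operatorname{Ric}_\gamma>0$. A lift of $[\mathfrak k,\mathfrak k]$ to a Levi subalgebra of $\mathfrak l$ generates a compact group with an orbit of dimension at least $n-2$. This proves ii].

For iii], choose $a\in G$ with $a\cdot o\in I^+(o)$. The Lorentz distance from $o$ to $a^j\cdot o$ tends to infinity. By global hyperbolicity there are maximal unit speed timelike geodesics $\alpha:[0,L]\to M$ with $L$ arbitrarily large. The timelike Myers theorem excludes $\lambda<0$.

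Let $\lambda=0$. By i] and Theorem 2.3, $M$ is flat or is in case **K2**. By Lemma 7.2 it remains to show that $X=0$. Along $\alpha$ put
$$
V=-k/g(k,\alpha')-\alpha' .
$$
This is a unit normal field, and $|V'|^2=\frac14|X|^2$ by (7.1) and the symmetry of $\nabla du$. Let $l$ be a null vector with $g(k,l)=-1$. By Lemma 7.1,
$$
g(R(V,\alpha')\alpha',V)=g(R(k,l)l,k)=-\tfrac14|X|^2 .
$$
For the last equality, note that this component has boost weight zero, and so can be computed from $g_0$. O'Neill's formula for the projection of (2.3) to the $(u,v)$-plane gives $\frac12|X|^2-\frac34|X|^2$.

Let $B$ be the shape operator along $\alpha$ of the distance spheres about $\alpha(0)$. Then $(\operatorname{tr}B)'=-|B|^2$. On the middle unit interval of $[0,L]$ we have $|\operatorname{tr}B|\le C/L$, and therefore $\int|B|^2\le C/L$ there. Let $\chi$ be a fixed bump function of integral one on this interval. The Riccati equation gives
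$$
-\tfrac14|X|^2=\int\Big(\chi'\,g(BV,V)+2\chi\, g(BV,V')-\chi|BV|^2\Big).
$$
The right side tends to zero as $L\to\infty$, so $X=0$. ∎

*Proof of Theorem 2.5.* We start with ii]. By Lie's classification of transitive actions on a line, $\mathfrak g$ has no subalgebra of codimension one. Each of **C**, **L** and **K2** provides such a subalgebra, and so does **K1** when $\mu\ne0$. Only **K1** with constant $f$ remains.

For i], let $G$ be solvable and $\lambda\ge0$. We use the fact that a Riemannian manifold with a transitive solvable algebra of Killing fields has non-positive scalar curvature [15]. In case **K1**, $M$ is therefore flat or $N$ is a point. In case **K2**, the trace of (2.2) gives $\lambda=0$ and $X=0$, and Lemma 7.2 applies. Class **C** is impossible, since a simply connected homogeneous space of a solvable group is contractible. It remains to exclude class **L**. In that class every non-zero closed invariant one-form is spacelike, by the observations in section 6.

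Lawson [14] proved that a proper open subsemigroup of a simply connected solvable group lies in a subsemigroup whose tangent cone is a half-space bounded by a subalgebra. Apply this to $\{a:a\cdot o\in I^+(o)\}$ in the universal cover of $G$. The half-space contains every $\xi$ for which $\xi(o)$ is future timelike. Its boundary therefore contains $\mathfrak h$, and is the kernel of an invariant causal one-form $\omega$.

The form $\omega$ is not closed. Hence $\mathfrak g$ acts on the leaf space of $\omega$ through the affine algebra of the line, and $d\omega=\beta\wedge\omega$ for a closed invariant spacelike form $\beta$. Every invariant field $Y$ in the plane $\Pi$ spanned by $\omega^\sharp$ and $\beta^\sharp$ satisfies $dY^\flat=\beta\wedge Y^\flat$.

If $k\in\Pi$ is null, then $\nabla_kk=\beta(k)k$ and $dr(k)=\theta+\beta(k)$, where $\theta$ is the constant expansion. Since $M$ is not Kundt, the Raychaudhuri equation gives $\beta(k)\theta>0$. So $\beta(k)$ and $dr(k)$ are non-zero and have the same sign. It follows that $\Pi$ is a Lorentz plane, and that $dr$ has opposite signs on its two future null directions.

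There is thus a unit timelike $\nu\in\Pi$ with $\operatorname{div}\nu=dr(\nu)=0$. The leaves of $\nu^\perp$ are maximal, and they are homogeneous under a solvable group. If $A$ is their second fundamental form, the Gauss equation gives
$$
(n-2)\lambda=\operatorname{scal}-|A|^2\le-|A|^2 .
$$
Hence $\lambda=0$ and $A=0$, and (5.1) gives $dr(\nabla_\nu\nu)=0$. But $\nu$ and $\nabla_\nu\nu=\beta^\sharp+\beta(\nu)\nu$ span $\Pi$, on which $dr$ does not vanish. This contradiction finishes the proof. ∎

## 8. Examples and concluding remarks

All three classes occur. The Einstein static universe $\mathbb R\times S^{n-1}$ is in class **C**. The Lifshitz metrics
$$
d\rho^2-e^{2a\rho}dt^2+e^{2\rho}\sum_i(dx^i)^2,\qquad a>1,
$$
are in class **L**. In both examples (2.1) is strict, so neither is Kundt.

Class **L** also contains Einstein spaces. The homogeneous metric
$$
d\rho^2-e^{6\rho}dt^2+e^{4\rho}(dx^2+dy^2)+e^{8\rho}(dz+\sqrt{22}\,x\,dy)^2
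$$
has the time function $t$ and satisfies $\operatorname{Ric}=-33g$. Suppose it were Kundt, and let $\nu$ be the unit vector along $\partial_t$. By the symmetry $t\mapsto-t$ and Lemma 7.1, the curvature would be invariant under a boost $\nu\wedge e$. Then $e$ would be an eigenvector of $R(\cdot,\nu)\nu$, and the planes $\nu\wedge e'$ and $e\wedge e'$ would have equal curvature for all $e'\perp\nu,e$. In the natural orthonormal frame these curvatures are as follows.

| $e$ | $e'$ | $K(\nu\wedge e')$ | $K(e\wedge e')$ |
|---|---|---|---|
| $e_\rho$ | $e_x$ | $-6$ | $-4$ |
| in the span of $e_x,e_y$ | $e_\rho$ | $-9$ | $-4$ |
| $e_z$ | $e_\rho$ | $-9$ | $-16$ |

So the metric is not Kundt, and for $\lambda<0$ the extra hypothesis in Theorem 2.4 i] cannot be removed.

Chronology cannot be removed either. Petrov's metric [21] is Ricci-flat and left-invariant on a unimodular solvable group. It is algebraically general, so it is not Kundt.

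The conclusion of Theorem 2.4 iii] cannot be improved to flatness. The plane waves $2\,du\,dv+\sum u^{2p_i}(dx^i)^2$ on $u>0$, with $\sum p_i=\sum p_i^2$, are homogeneous, Ricci-flat and globally hyperbolic. Global hyperbolicity is also needed there. The near-horizon limit of the five-dimensional extremal Myers–Perry metric with equal angular momenta [12] is chronological, homogeneous and Ricci-flat, and it has $X\neq0$.

We have not decided whether class **L** contains an Einstein space with $\lambda\ge0$. By Theorem 2.5, such a space could not have a transitive solvable group. We have also not classified the homogeneous metrics in case **K2** which have a given limit (2.3).
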